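# Distances in evolving small-world networks with geographical attachment preference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the average path length and the diameter of the growing ring networks of Ozik, Hunt and Ott and of Zhang, Rong and Comellas up to bounded error. The results hold for every even number $m$ of links per new node and every growth probability $q$. They rest on a deterministic fact: for any order of insertion, all distances agree to within 3 with those of an explicit tree. The average path length is $\kappa\ln N+O(1)$ with an explicit $\kappa$, and typical distances are asymptotically normal. The diameter has a phase transition in $q$, located at $1/\sqrt2$ when $m=2$. We also obtain the exact limiting degree distribution and, for $m=2$, the clustering coefficient.

## 1. Introduction

A small-world network is sparse and clustered, yet its nodes are only a few steps apart. Watts and Strogatz [1] produced such networks by rewiring a ring. Ozik, Hunt and Ott [2] used growth instead: nodes are inserted one at a time into a ring and linked to their $m$ nearest nodes (the OHO network). Zhang, Rong and Comellas [3] let every interval of the ring receive a node with probability $q$ at each step (the ZRC network). For $m=2$ they argued from an approximate recursion that the average path length (APL) grows like the logarithm of the order $N$. For $q=1$ they bounded the diameter by $2(t+1)$ after $t$ steps.

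Sharper results exist in special cases. For $m=2$ and $q=1$ the network is essentially the Farey graph, whose diameter and APL are known exactly [4, 5]. For the $m=2$ OHO rule on a line, Ponomarenko [6] showed that greedy routes have mean length $2\ln N+O(1)$, and Huang [7] found the local limit and the maximum degree.

More is known when each new node is joined to a clique. Typical distances in Apollonian networks were found by renewal arguments [8, 9], and first-order diameters of these networks and of $k$-trees by branching processes [10, 11]. Those proofs use cliques that separate the graph. In the ring networks with $m\ge4$, the neighbours of a new node need not form a clique, and edges pass over the ends of intervals. To our knowledge, the leading constants of the APL and the diameter were not known for any $m\ge4$, or for any $0<q<1$.

In this paper we treat all $m$ and $q$. We show that the network metric is a tree metric up to an additive error of at most 3 (Theorem 1). We deduce that almost surely

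$$\mathrm{APL}=\kappa\ln N+O(1)$$

(Theorem 3). For the OHO network, $\kappa=2/H_m$ with $H_m=1+\frac12+\dots+\frac1m$. For the ZRC network, $\kappa\ln(1+q)$ is an explicit rational function of $q$. We then find the diameter up to bounded error (Theorem 4). Its second-order term is of order $\ln\ln N$ below a critical value $q_c$, of order $\ln\ln\ln N$ at $q_c$, and bounded above $q_c$.

In the OHO case our tree turns out to consist of the bucket recursive trees of Mahmoud and Smythe [12], who found their typical depth and first-order height. The three regimes of the diameter reflect known behaviour of branching random walks [13–17]. The main new step is the reduction of the network to the tree.

Section 2 describes the model and its tree. Section 3 treats the degree distribution, clustering, APL and diameter. Section 4 concludes.

## 2. Evolving small-world network model

### 2.1 Construction

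Let $m=2r\ge2$. At time 0 there are $m+1$ pairwise adjacent *seed* nodes on a ring. An *interval* is the arc between two consecutive nodes. In a growth step some intervals are split, each by one new node. Every new node is joined to the $r$ nearest nodes on each side among those present before the step.

* **ZRC network.** Steps occur at $t=1,2,\dots$, and each interval is split independently with probability $q\in(0,1]$. Put $\lambda=\ln(1+q)$.
* **OHO network.** Each step splits one uniformly chosen interval. We realise this in continuous time by splitting each interval at rate 1. Put $\lambda=1$.

Let $G_t$ be the network at time $t$, with order $N_t$ and graph distance $d$. Let $Z_s$ be the number of intervals into which one interval is divided after time $s$. This is a Galton–Watson or Yule process without deaths. Hence $e^{-\lambda s}Z_s$ is an $L^2$-bounded martingale of mean 1 with an almost surely (a.s.) positive limit [18]. Therefore

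$$e^{-\lambda t}N_t\to W\in(0,\infty),\qquad t=\lambda^{-1}\ln N_t+O(1)\quad\text{a.s.}\tag{1}$$

Almost sure $O(1)$ terms may have a random bound, and $O_P(1)$ means bounded in probability. The letter $c$ denotes positive constants that depend only on $m$ and $q$.

### 2.2 The tree of cells

This subsection applies to any choice of the intervals to be split. We define nested arcs called *cells*. The root cell, of depth 0, is the whole ring. Its children are the $m+1$ initial intervals, founded at time 0.

As time passes, a non-root cell $A$ is divided into intervals. We say that $A$ *holds* the first $r$ and the last $r$ of them, or all of them if there are at most $m$. The *predecessors* of an interval are the intervals that contained it at earlier times. Suppose that after a step an interval of $A$ is not held by $A$, but its predecessor just before the step was. This interval is then *founded* as a new cell, a child of $A$.

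The number of intervals of $A$ on either side of a given point never decreases. So a part of $A$ that ceases to be held is never held by $A$ again. By induction, every interval is held by exactly one cell.

A node is *inside* a non-root cell if it lies in the open arc, and every node is inside the root. The *home* of a node $v$ is the deepest cell that it is inside, and $h(v)$ is the depth of that cell. A seed has the root as its home. The home of any other node is the cell that held the interval in which it was born.

**Lemma 1.** *Let $B$ be a cell with parent $A$.*

*(a) The two ends of $B$ are adjacent and have home $A$.*

*(b) Every node with home $B$ is adjacent to an end of $B$.*

*(c) All neighbours of a node with home $B$ are inside $A$.*

*Consequently $|h(u)-h(v)|\le1$ for adjacent $u,v$, and $h(v)$ is the distance from $v$ to the set of seeds.*

*Proof.* (a) The ends of any interval are adjacent, because a new node is joined to both ends of the interval that it splits. If $A$ is the root, the ends of $B$ are seeds. Otherwise each end of $B$ is inside $A$ and was born in a predecessor of $B$ before $B$ was founded. That predecessor was held by $A$.

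(b) The node was born in one of the first $r$ or last $r$ intervals of $B$. So an end of $B$ was among its $r$ nearest nodes on one side.

(c) We may assume that $A$ is not the root. When $B$ was founded, $A$ had at least $r$ intervals on each side of $B$. Thus there were at least $r$ nodes inside $A$ on each side of $B$, counting the ends of $B$. Let $v$ have home $B$, and let $w$ be a node not inside $A$. Each of the two arcs between $v$ and $w$ contains $r$ of those nodes, and all of them are older than $v$. Hence the younger of $v,w$ was not joined to the other. Nodes born in the same step are never joined.

By (c), $h$ changes by at most 1 along an edge. By (a) and (b), each non-seed node has a neighbour at which $h$ is smaller by 1. This gives the last assertion. ∎

Let $K(u,v)$ be the depth of the deepest cell that has both $u$ and $v$ inside. The distance between their homes in the tree of cells is

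$$d_T(u,v)=h(u)+h(v)-2K(u,v).$$

**Theorem 1.** *For every even $m$, every sequence of growth steps and all nodes $u,v$,*

$$d_T(u,v)-1\le d(u,v)\le d_T(u,v)+3.$$

*Proof.* Let $A$ be the deepest common cell and $K$ its depth. By (a) and (b), a path of length $h(u)-K$ leads from $u$ to a node with home $A$, and similarly for $v$. Two nodes with home $A$ are either both seeds, or are each adjacent to one of the two adjacent ends of $A$. This proves the upper bound.

For the lower bound we may assume $h(u)>K$, since otherwise we can exchange $u$ and $v$, or else $d_T=0$. Let $B$ be the child of $A$ that has $u$ inside. Then $v$ is not inside $B$. So every path from $u$ to $v$ has an edge $xy$ with $x$ inside $B$ and $y$ not inside $B$.

If the home of $x$ were a proper descendant of $B$, then (c) would put $y$ inside $B$. Hence $x$ has home $B$, and $h(x)=K+1$. If $h(y)\ge K+2$, then the parent of the home of $y$ would have depth at least $K+1$ and, by (c), would have $x$ inside. It would then equal $B$, which is impossible. Hence $h(y)\le K+1$.

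Since $h$ changes by at most 1 along an edge, the path has length at least

$$(h(u)-K-1)+1+(h(v)-K-1)=d_T(u,v)-1.\qquad∎$$

### 2.3 The law of the tree

The *load* of a non-root cell is the number of intervals that it holds. The loads sum to $N_t$. If $X$ of the $j$ intervals held by a cell are split, its load becomes $\min(j+X,m)$, and it founds $(j+X-m)_+$ children of load 1. In the OHO network this is the rule for a bucket recursive tree of capacity $m$ [12].

Different cells hold disjoint intervals, so they evolve independently. The ages at which a cell founds children form a point process $\xi$, and these processes are independent and identically distributed (i.i.d.). In the ZRC network, $\xi$ has at most $m$ points at each positive integer. In the OHO network it is dominated by a Poisson process of rate $m$. In both cases it is a.s. infinite.

Let $\eta=\mathbb E\xi$. The intervals of a cell that it does not hold are those lying in its children, so

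$$\mathbb E(Z_s-m)_+=\int_{[0,s]}e^{\lambda(s-x)}\,\eta(dx).$$

Dividing by $e^{\lambda s}=\mathbb EZ_s$ shows that $e^{-\lambda x}\eta(dx)$ is the law of a random variable $\tau$ with

$$\mathbb P(\tau>s)=e^{-\lambda s}\,\mathbb E\min(Z_s,m).\tag{2}$$

This variable is unbounded and has an exponential tail. Define

$$\mu=\mathbb E\tau,\qquad \sigma^2=\operatorname{Var}\tau>0,\qquad \varphi(\theta)=\int e^{-\theta x}\eta(dx)=\mathbb Ee^{(\lambda-\theta)\tau}\quad(\theta>0).$$

The function $\varphi$ is finite and decreasing, with $\varphi(\lambda)=1$.

In the OHO network $\mathbb P(Z_s>j)=(1-e^{-s})^j$, which gives $\mathbb P(\tau\le s)=(1-e^{-s})^m$. So $\tau$ is the maximum of $m$ independent standard exponential variables, and

$$\mu=H_m,\qquad\sigma^2=\sum_{j=1}^m\frac1{j^2},\qquad\varphi(\theta)=\frac{m!}{\theta(\theta+1)\cdots(\theta+m-1)}.\tag{3}$$

In the ZRC network let $w_j(z)=\sum_{s\ge0}z^s\,\mathbb E_j\min(Z_s,m)$, where $\mathbb E_j$ refers to $Z_0=j$. Conditioning on the first step gives

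$$w_j(z)=j+z\,\mathbb E\,w_{\min(j+X,m)}(z),\qquad X\sim\mathrm{Bin}(j,q).\tag{4}$$

This system is triangular and is solved downwards from $w_m(z)=m/(1-z)$. By (2),

$$\mu=w_1\!\left(\tfrac1{1+q}\right),\qquad\varphi(\theta)=1-\bigl(1-(1+q)z\bigr)w_1(z),\quad z=e^{-\theta}.\tag{5}$$

For example,

$$m=2:\quad\mu=\frac{3(1+q)}{2q},\qquad\varphi(\theta)=\frac{2q^2z^2}{(1-z)(1-(1-q)z)};$$

$$m=4:\quad\mu=\frac{1+q}{q}\left[\frac52-\frac{5-4q+q^2}{(3-q)(4-3q+q^2)}\right].$$

Let $s_0=\lfloor\log_2m\rfloor+1$ be the least integer with $2^{s_0}>m$. For $q=1$ and any $m$, equation (2) gives $\mu=s_0+2^{1-s_0}m$.

We need two more facts. First, let $\nu_t$ count the renewals in $(0,t]$ of a renewal process with steps distributed as $\tau$. Within one initial interval, the expected number of intervals held at time $t$ by cells of depth $k+1$ is

$$\int_{[0,t]}\mathbb E\min(Z_{t-x},m)\,\eta^{*k}(dx)=e^{\lambda t}\,\mathbb P(\nu_t=k).\tag{6}$$

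Second, pair each node $v$ with the interval that follows it clockwise. If a cell of depth $k$ holds that interval, then

$$h(v)\in\{k-1,k\}.\tag{7}$$

Indeed, $v$ is either an end of the cell or was born in a predecessor that the cell held.

## 3. Structural properties of the evolving small-world network

### 3.1 Degree distribution

**Theorem 2.** *In the ZRC network the fraction of nodes of degree $k$ converges a.s. to $p_k$, where*

$$\sum_kp_kz^k=\frac{qz^m}{1+q-(1-q+qz)^m}.\tag{8}$$

*Proof.* Fix $a\ge0$. By (1), the nodes born at step $t-a$ form a fraction of $G_t$ that tends to $q(1+q)^{-a-1}$. At each later step such a node gains one edge for each of its $m$ nearest intervals that is split. Its degree at time $t$ is therefore $m+\mathrm{Bin}(ma,q)$.

This degree depends only on what happens within the $m$ intervals of $G_{t-a}$ nearest to the node. Given $G_{t-a}$, it is thus correlated with fewer than $2m$ of the other degrees. So the number of these nodes with degree $k$ has conditional variance at most $2mN_{t-a}$. By Chebyshev's inequality and the Borel–Cantelli lemma, it differs from its conditional mean by $o(N_t)$ a.s.

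The fractions $q(1+q)^{-a-1}$ sum to 1, so we may sum over $a$. The limiting generating function is $\sum_a q(1+q)^{-a-1}z^m(1-q+qz)^{ma}$, which equals (8). ∎

For $q<1$, the unique pole of least modulus in (8) is simple and lies at

$$z_0=1+\frac{(1+q)^{1/m}-1}{q}.$$

Hence $p_k\sim cz_0^{-k}$. In [3] the binomial increments are replaced by their means, which gives the base $(1+q)^{1/(mq)}$. By Bernoulli's inequality $z_0$ is strictly smaller, so the true tail is heavier.

### 3.2 Clustering coefficient

For $m=2$, a node of degree $k$ has clustering $2/k$ [3]. By Theorem 2 the average clustering converges a.s. to $\sum_k2p_k/k$. Divide (8) by $z$, integrate over $[0,1]$, and put $y=1-z$. The limit is

$$C(q)=2\int_0^1\frac{1-y}{1+2y-qy^2}\,dy.$$

The integrand increases with $q$. Hence $C$ increases strictly from $C(0+)=\frac32\ln3-1$ to $C(1)=\ln2$. This proves the monotonicity that was observed numerically and left unexplained in [3].

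### 3.3 Average path length

Let $L_t$ be the mean of $d(u,v)$ over pairs of distinct nodes of $G_t$.

**Theorem 3.** *In both networks, for every even $m$ and every $q\in(0,1]$, almost surely*

$$L_t=\frac{2}{\lambda\mu}\ln N_t+O(1).\tag{9}$$

*Moreover, for almost every realisation of the growth, if $u,v$ are independent uniform nodes of $G_t$, then*

$$\frac{d(u,v)-\frac{2}{\lambda\mu}\ln N_t}{\sqrt{\frac{2\sigma^2}{\lambda\mu^3}\ln N_t}}\ \Longrightarrow\ \mathcal N(0,1).\tag{10}$$

*Proof.* By Theorem 1 it suffices to study $K$ and $h$.

*Step 1: the mean of $K$ is bounded.* For a non-root cell $B$, let $t_B$ be its founding time and $Z^B_s$ its number of intervals at age $s$. Put $W_B=\sup_se^{-\lambda s}Z^B_s$. This variable is independent of $t_B$, and $\mathbb EW_B^2\le c$ by Doob's inequality.

The number $K(u,v)$ counts the non-root cells that have both nodes inside. Therefore

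$$e^{-2\lambda t}\sum_{u,v}K(u,v)\le\sum_Be^{-2\lambda t_B}W_B^2.$$

The right side does not depend on $t$. Its expectation is at most $c\sum_{n\ge0}\varphi(2\lambda)^n$, which is finite because $\varphi(2\lambda)<1$. By (1), the mean of $K$ over pairs is a.s. bounded.

*Step 2: the mean of $h$.* Put $w(j)=w_j(e^{-\lambda})$ in the ZRC network, and $w(j)=\int_0^\infty e^{-s}\,\mathbb E_j\min(Z_s,m)\,ds$ in the OHO network. In both cases $w(1)=\mu$ by (2). At time $t$, give a non-root cell of depth $k$ and load $j$ the weight

$$f=j(\mu k-t)-w(j).$$

A newly founded child of this cell has weight $\mu(k+1)-t-w(1)=\mu k-t$. Let $Y_t$ be $e^{-\lambda t}$ times the total weight. We claim that $Y_t$ is a martingale.

In the ZRC network, after one step the cell and its new children have total weight

$$(j+X)(\mu k-t-1)-w(\min(j+X,m)),\qquad X\sim\mathrm{Bin}(j,q).$$

By (4), the expectation of this is

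$$(1+q)\bigl[j(\mu k-t-1)-(w(j)-j)\bigr]=(1+q)f.$$

In the OHO network put $j'=\min(j+1,m)$. Conditioning on the first split gives $w(j)=j+j\,(w(j')-w(j))$. The drift of the weight, including new children, is therefore

$$-j+j\bigl[\mu k-t-(w(j')-w(j))\bigr]=f.$$

In both cases the total weight grows in conditional mean like $e^{\lambda t}$, as required.

Cells evolve independently. The weight attached to a cell of depth $k$ changes by at most $c(k+t+1)$ in a ZRC step. In the OHO network it makes jumps of at most that size, at rate at most $m$. By (6) and the renewal bound $\mathbb E\nu_t^2\le c(1+t)^2$,

$$\mathbb E\sum_{\text{cells}}(k+t+1)^2\le c\,e^{\lambda t}(1+t)^2.$$

So the variance of $Y$ grows at rate at most $ce^{-\lambda t}(1+t)^2$. Thus $Y$ is an $L^2$-bounded martingale and is a.s. bounded.

By (7), and because there are at most $N_t$ non-root cells,

$$e^{\lambda t}Y_t=\mu\sum_vh(v)-tN_t+O(N_t).$$

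Hence the mean of $h$ is $t/\mu+O(1)$ a.s. Theorem 1, Step 1 and (1) now give (9).

*Step 3: the distribution of $h$.* The expected number of cells of depth $n+1$ founded by time $s$ is at most $(m+1)e^{2\lambda s}\varphi(2\lambda)^n$. By Borel–Cantelli, the maximum of $h$ on $G_s$ is $O(s)$ a.s.

Take $s=\lfloor t^{1/3}\rfloor$ and restart the cell construction at time $s$, with the intervals of $G_s$ as the cells of depth 1. The proof of Lemma 1 shows that the new depth $h'(v)$ is the distance from $v$ to the nodes of $G_s$. Thus $0\le h-h'\le O(s)=o(\sqrt t)$ uniformly on $G_t$.

Fix $x\in\mathbb Q$. For an interval $J$ of $G_s$, count the intervals of $G_t$ within $J$ that are held by new cells of depth at most $t/\mu+x\sqrt{\sigma^2t/\mu^3}$. Let $X_J$ be this count multiplied by $e^{-\lambda(t-s)}$.

Given $G_s$, the $X_J$ are i.i.d. with bounded second moment. By (6) and the central limit theorem for renewal processes, their mean $a_t$ tends to $\Phi(x)$, the standard normal distribution function. Also

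$$\mathbb E\Bigl(e^{-\lambda s}\sum_J(X_J-a_t)\Bigr)^2\le ce^{-\lambda s}.$$

This bound is summable over $t\in\delta\mathbb N$ for any $\delta>0$; we take $\delta=1$ in the ZRC network. By (1) and (7), along this sequence the empirical law of

$$\frac{h(v)-t/\mu}{\sqrt{\sigma^2t/\mu^3}}$$

converges a.s. to $\mathcal N(0,1)$.

In the OHO network, the nodes born between two consecutive times of $\delta\mathbb N$ form a fraction $1-e^{-\delta}+o(1)$ of all nodes, and older nodes keep their value of $h$. Letting $\delta\to0$ extends the convergence to all times.

Finally, $h(u)$ and $h(v)$ are independent given $G_t$, and $K(u,v)$ is tight by Step 1. Theorem 1 and (1) give (10). ∎

In particular, the APL of the OHO network is $(2/H_m)\ln N+O(1)$. For the ZRC network with $m=2$ it is

$$\frac{4q}{3(1+q)\ln(1+q)}\ln N+O(1).$$

At $q=1$ this equals $2t/3+O(1)$, in agreement with the Farey graph [5].

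### 3.4 Diameter

In the ZRC network a cell cannot found a child before age $s_0$. The mean number of children founded at that age is

$$\beta(q)=\mathbb E(Z_{s_0}-m)_+.$$

This polynomial is nondecreasing on $[0,1]$, by the monotone coupling in $q$. It satisfies $\beta(0)=0$ and $\beta(1)=2^{s_0}-m\ge2$, so it is strictly increasing. Let $q_c\in(0,1)$ be the unique solution of $\beta(q_c)=1$. For $m=2$ we have $\beta(q)=2q^2$ and $q_c=1/\sqrt2$.

**Theorem 4.** *Let $D_t$ be the diameter of $G_t$.*

*(i) In the OHO network, and in the ZRC network with $q<q_c$, the equation $\theta\varphi'(\theta)/\varphi(\theta)=\ln\varphi(\theta)$ has a unique positive root $\theta_*$. With $b=-\ln\varphi(\theta_*)>0$,*

$$D_t=\frac{2\theta_*}{\lambda b}\ln N_t-\frac3b\ln\ln N_t+O_P(1).$$

*The same formula holds for the OHO network of a prescribed order $N$.*

*(ii) If $q=q_c$, then almost surely*

$$D_t=\frac2{s_0}\left(\frac{\ln N_t}{\lambda}-\log_2\ln\ln N_t\right)+O(1).$$

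*(iii) If $q>q_c$, then almost surely*

$$D_t=\frac{2}{s_0\lambda}\ln N_t+O(1).$$

*Proof.* Fix an initial interval and regard it as generation 0. The founding times of its descendant cells form a branching random walk with displacements $\xi$. Let $M_n$ be the earliest founding time in generation $n$, and let $\Gamma_t=\max\{n:M_n\le t\}$.

By Lemma 1(a), the largest value of $h$ in this interval is $\Gamma_t$ or $\Gamma_t+1$. Nodes in different initial intervals have $K=0$. Writing $\Gamma^{(i)}_t$ for the copy in the $i$th initial interval, Theorem 1 gives

$$2\min_i\Gamma_t^{(i)}-1\le D_t\le2\max_i\Gamma_t^{(i)}+5.\tag{11}$$

It remains to estimate $M_n$.

*Case (i).* Put $\psi=\ln\varphi$ and $g(\theta)=\theta\psi'(\theta)-\psi(\theta)$. Then $g'=\theta\psi''>0$ and $g(\lambda)=-\lambda\mu<0$. In the OHO network, $g(\theta)\to\infty$ as $\theta\to\infty$, by (3). In the ZRC network, $\varphi(\theta)=\beta e^{-s_0\theta}(1+O(e^{-\theta}))$ is a power series in $e^{-\theta}$, so $g(\theta)\to-\ln\beta>0$. Hence $g$ has a unique zero $\theta_*$. It exceeds $\lambda$, so $b>0$.

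We use Theorem 1.1 of Mallein [17], which builds on [15, 16]. Consider a supercritical branching random walk whose first-generation positions $V$ satisfy

$$\mathbb E\sum e^V=1,\qquad\mathbb E\sum Ve^V=0,\qquad\mathbb E\sum V^2e^V<\infty,$$

$$\mathbb E\Bigl[\sum e^V\cdot\Bigl(\ln_+\sum(1+V_+)e^V\Bigr)^2\Bigr]<\infty.$$

The theorem states that, on survival, the maximum of generation $n$ is $-\frac32\ln n+O_P(1)$.

Take $V=b-\theta_*x$ for $x\in\xi$. The two equalities follow from the definitions of $b$ and $\theta_*$. The bounds on $\xi$ in Section 2.3 show that $\sum(1+V^2)e^V$ has finite moments of all orders, which gives the other two conditions. Survival is certain. Therefore

$$\theta_*M_n=bn+\tfrac32\ln n+O_P(1).$$

Since $\Gamma_t\ge n$ exactly when $M_n\le t$, we obtain

$$\Gamma_t=\frac{\theta_*t-\frac32\ln t}{b}+O_P(1).$$

Now (11) and (1) give the claim. For a prescribed order $N$ in the OHO network, note that this order is reached at time $\ln N+O(1)$ a.s., and that $\Gamma_t$ is monotone in $t$.

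*Case (iii).* Always $M_n\ge s_0n$. The descendants reached through children founded at age exactly $s_0$ form a Galton–Watson tree with mean offspring $\beta>1$. This tree is infinite with positive probability. The initial cell has infinitely many children with i.i.d. subtrees, so a.s. one of them starts such an infinite tree. Hence $M_n=s_0n+O(1)$ a.s., and (11) and (1) give the claim.

*Case (ii).* We show that $\Delta_n=M_n-s_0n$ satisfies

$$\Delta_n=\log_2\ln n+O(1)\quad\text{a.s.}\tag{12}$$

This gives $\Gamma_t=(t-\log_2\ln t)/s_0+O(1)$, and the claim follows as before. Behaviour of the form (12) was discovered by Bramson [13]; see also [14]. We give a proof because our cells have infinitely many children, with dependent founding times.

The *excess* of a cell in generation $n$ is its founding time minus $s_0n$. It never decreases from parent to child. An *entry* is the initial cell, or a cell whose excess is larger than its parent's. The *cluster* of an entry consists of the entry and its descendants of equal excess.

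A cluster is a critical Galton–Watson tree with bounded, nondegenerate offspring. Its size $T$ and its height therefore satisfy, for $x\ge1$ [18],

$$\mathbb P(T\ge x)\asymp x^{-1/2},\qquad\mathbb P(\text{height}\ge x)\asymp x^{-1}.\tag{13}$$

Let $R_k$ be the number of entries of excess $k$, and $U_k$ the number of cells of excess at most $k$. The reproduction of the cells of excess less than $k$ determines $R_k$. Conditionally on this, the $R_k$ clusters, together with the reproduction of their members, are i.i.d.

*Lower bound in (12).* A cell founds at most $m$ children at any one age, so $R_k\le mU_{k-1}$. By (13), $\mathbb E\min(T,y)\le c\sqrt y$. By Markov's inequality, the total size of the $R_k$ clusters exceeds $y$ with conditional probability at most $cR_k/\sqrt y$.

Take $y=4^km^2U_{k-1}^2$, which makes this probability at most $c2^{-k}$. By Borel–Cantelli, a.s. $U_k\le4^{k+1}m^2U_{k-1}^2$ for all large $k$. It follows that $2^{-k}\ln U_k$ is bounded. If $\Delta_n=k$, then $U_k\ge n$. Hence $\Delta_n\ge\log_2\ln n-O(1)$.

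*Upper bound in (12).* Let $Q$ be the number of children founded at age $s_0+1$ by the members of one cluster. At least $(T-1)/m$ members found a child at age $s_0$, and these members then have load $m$. So, given the cluster, $Q$ stochastically dominates $\mathrm{Bin}(T-1,q)$.

For $x\ge1$ and $T-1\ge8x/q$, Chebyshev's inequality shows that $Q\ge x$ with conditional probability at least $1/2$. By (13), $\mathbb P(Q\ge x)\ge cx^{-1/2}$.

Put $x_k=\exp(2^k+k)$. The children counted by $Q$ are entries whose excess is larger by one. So, on the event $R_k\ge x_k$, the conditional probability that $R_{k+1}<x_{k+1}$ is at most

$$\bigl(1-cx_{k+1}^{-1/2}\bigr)^{x_k}\le\exp\bigl(-ce^{(k-1)/2}\bigr).$$

These bounds are less than 1 and summable, and $\mathbb P(R_1\ge x_1)>0$. Hence with positive probability $R_k\ge x_k$ for all $k\ge1$.

On the event $R_k\ge x_k$, the conditional probability that no cluster of excess $k$ has height at least $e^{2^k}$ is at most $\exp(-ce^k)$, by (13). This is also summable. A cluster of excess $k$ and height at least $e^{2^k}$ forces $\Delta_n\le k$ for all $n\le e^{2^k}$.

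Thus $\Delta_n\le\log_2\ln n+O(1)$ holds with positive probability. As in case (iii), it then holds a.s. for the subtree of some child of the initial cell, and hence for the whole tree. This proves (12). ∎

For $m=2$, part (iii) says that $D_t=t+O(1)$ whenever $q>1/\sqrt2$. Throughout this range the random network has, after $t$ steps, the same diameter as the deterministic one up to a bounded term, although for $q<1$ it has exponentially fewer nodes.

## 4. Conclusion

Networks grown on a ring by geographical attachment have the metric of a tree, up to an error that depends neither on $m$ nor on the order of insertion. From this we obtained the APL and the diameter up to bounded terms, together with the Gaussian law of typical distances, for all parameters of the OHO and ZRC networks. All the constants come from the single distribution (2). The limiting behaviour of the bounded terms, and the clustering coefficient for $m\ge4$, are not determined here.
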